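\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\title[Integrable GP hierarchies and their progenitors]{Integrable Gross--Pitaevskii hierarchies and their exactly solvable progenitors}
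\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the integrable Gross--Pitaevskii hierarchies on the line. We allow any finite number of internal states and any translation invariant many-body interactions with smooth kernels in momentum space. One nontrivial conserved energy forces an infinite Poisson commuting family. Up to canonical transformations, the hierarchies having such an energy correspond bijectively to solutions of the classical Yang--Baxter equation. For contact interactions, the hierarchy is integrable if and only if the $N$-body problem is solvable by the Bethe ansatz, so that the solvable gases are indexed by Hermitian symmetric spaces. A spinless Galilean invariant hierarchy is integrable if and only if it is the mean field limit of $N$-body systems with exactly commuting short-range charges. This establishes, for these two classes, Calogero's thesis that integrability is inherited from a solvable progenitor.
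\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main discussion}
The cubic nonlinear Schr\"odinger equation (NLS) on the line,
\begin{equation}\label{nls}
i\p_t\phi=-\p_x^2\phi+2\kappa|\phi|^2\phi,
\end{equation}
is integrable \cite{ZS}. It is also the mean field limit of the Lieb--Liniger (LL) gas of bosons with $\delta$-interactions, which is exactly solvable \cite{LL,Ros}. Calogero \cite{Cal} suggested that integrability generally comes about in this way, by descent through a scaling limit. With this thesis in mind, Mendelson, Nahmod, Pavlovi\'c, Rosenzweig and Staffilani \cite{MNPRS2} studied the Gross--Pitaevskii (GP) hierarchy, which describes the infinite-particle limit of the LL gas. They found infinitely many energies that commute for the Lie--Poisson structure of \cite{MNPRS1}. They conjectured that the integrability of \eqref{nls} is due to the solvability of the LL gas, which they call its \emph{progenitor}.

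A thesis about the origin of integrability cannot be settled on one example. Every translation invariant many-body interaction has a GP hierarchy, so the first task is to find all the integrable ones.

\begin{ques}\label{q1}
Which GP hierarchies on the line have an infinite family of Poisson commuting energies?
\end{ques}

Theorem \ref{thm:class} gives a complete answer. The only obstruction lies in the three-body sector, and it is the classical Yang--Baxter equation. The only invariant is the two-body amplitude. For spinless bosons the obstruction vanishes identically. Thus \emph{every} cubic interaction is the leading part of an integrable one, and this completion is essentially unique. For \eqref{nls} no higher-order terms are needed, and we recover the involution theorem of \cite{MNPRS2} without using a Lax pair.

We can then compare the classical problem with the quantum one. The physically basic case is that of contact interactions depending on an internal state.

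\begin{ques}\label{q2}
For a Bose gas with an arbitrary spin-dependent contact interaction, is integrability of the GP hierarchy equivalent to solvability of the $N$-body problem?
\end{ques}

Theorem \ref{thm:contact} shows that it is, and lists all the solvable gases. For a general interaction no quantum model is given in advance, and one has to be constructed.

\begin{ques}\label{q3}
Does every integrable GP hierarchy have an exactly solvable progenitor?
\end{ques}

Theorem \ref{thm:prog} says yes for all spinless Galilean invariant hierarchies. The charges of the progenitors commute exactly for each $N$. All these progenitors are obtained by dressing the LL gas.

\begin{remark}[Earlier work]
Zakharov and Schulman \cite{ZSch} found that an additional integral of a Hamiltonian wave system forces its inelastic amplitudes to vanish on the resonant manifolds. Our proof that one energy yields the others combines their idea with the use of the Jacobi identity made by Sanders and Wang \cite{SW}. The existence and uniqueness statements in Theorem \ref{thm:class} are, to our knowledge, new. For quantum spin chains, the passage from one conservation law to a hierarchy and to the Yang--Baxter equation was obtained recently in \cite{Hok,SSI}.

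The classical cubic systems attached to Hermitian symmetric spaces are due to Fordy and Kulish \cite{FK}, and Svinolupov \cite{Svi} characterized the integrable cubic systems by Jordan pairs. So the equivalence of (a), (b) and (e) in Theorem \ref{thm:contact} is essentially theirs. Several families of the corresponding quantum gases have been solved one at a time \cite{Yang,KS,KG}. What we add is the equivalence with quantum solvability for every coupling tensor.

The flow used for Theorem \ref{thm:prog} is the bilocal deformation of Bargheer, Beisert and Loebbert \cite{BBL}, which Jiang \cite{Jiang} applied to the Bose gas. Doyon, Durnin and Yoshimura \cite{DDY} argued that such deformations produce arbitrary phase shifts and span the deformations of an integrable system. A rigorous construction for classical particles is in \cite{DHY}. We construct the flow for quantum particles, uniformly in the mean field parameter, and prove that it reaches every hierarchy of our class in the limit.
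\end{remark}

We close with the limits of these results. In Theorem \ref{thm:class} the energies are series in the particle number, and we do not study their convergence. For contact interactions the series with polynomial one-body term terminate, and for fixed $N$ all quantum operators are finite sums. Theorem \ref{thm:prog} concerns the convergence of Hamiltonians and charges, not of solutions. Question \ref{q3} remains open outside the classes of Theorems \ref{thm:contact} and \ref{thm:prog}.

\section{Statement of main results and blueprint of proofs}
\subsection{Observables and hierarchies}
Let $\h$ be a finite-dimensional complex Hilbert space of internal states. Let $P$ be the flip on $\h\otimes\h$, and let $\Pi$ denote the projection onto symmetric tensors or functions. Put
\[
M_n=\{(k,l)\in\R^n\times\R^n:\ k_1+\dots+k_n=l_1+\dots+l_n\}.
\]
Let $\E_n$ be the real Fr\'echet space of smooth maps $A:M_n\to\operatorname{End}(\h^{\otimes n})$ that satisfy $A(l,k)=A(k,l)^*$ and are bosonic. The last word means that $A$ is unchanged when the outgoing momenta $k$ are permuted together with the outgoing spins, and likewise for the incoming ones. We write $\Sym$ for the average over both permutation actions.

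We identify $A$ with the $n$-particle operator with Fourier kernel $2\pi\delta(\sum k_j-\sum l_j)A(k,l)$, all momenta being integrated against $dk/2\pi$. It defines the functional $\langle\phi^{\otimes n},A\phi^{\otimes n}\rangle$ for $\hat\phi\in C_c^\infty$. For instance, the scalar kernel $1$ gives $\int|\phi|^{2n}$. The Poisson bracket of the functionals of $A\in\E_a$ and $B\in\E_b$ has the kernel
\begin{equation}\label{bracket}
\{A,B\}=-iab\,\Sym(A\circ B-B\circ A)\in\E_{a+b-1},\qquad A\circ B=(A\otimes1_{b-1})(1_{a-1}\otimes B).
\end{equation}
No integral occurs here, since momentum conservation fixes the momentum of the shared particle. With this bracket, $\EE=\prod_{n\ge1}\E_n$ is a Lie algebra. As in \cite{MNPRS1,MNPRS2}, an element $A\in\EE$ stands for the \emph{energy} $\sum_n\Tr(A_n\gamma^{(n)})$ of a sequence of density matrices, and \eqref{bracket} is the Lie--Poisson bracket of such energies.

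A \emph{Hamiltonian} is an element $H\in\EE$ with $H_1=k^2$. Its Lie--Poisson equation is its GP hierarchy. The hierarchy of \cite{MNPRS2} is the case $\h=\C$, $H=(k^2,\kappa,0,\dots)$.

\begin{mydef}\label{def:int}
A Hamiltonian $H$ is \emph{integrable} if $\{H,Q\}=0$ for some $Q\in\EE$ whose one-body term is a scalar function $f(k)$ such that $f'''$ vanishes identically on no interval. The \emph{amplitude} of $H$, or of $H_2$, is $\tau(k_1,k_2)=H_2(k_1,k_2;k_1,k_2)$.
\end{mydef}

A \emph{canonical transformation} is a map $\exp(\ad G)$, where $G\in\EE$, $G_1=0$ and $\ad G=\{G,\cdot\}$. These maps form a group by the Baker--Campbell--Hausdorff formula. They preserve one-body terms, and hence integrability.

\subsection{Statement of main results}
We write $k_{ij}=k_i-k_j$, and $\tau_{ij}$ for $\tau(k_i,k_j)$ acting on the factors $i,j$.

\begin{thm}[Classification]\label{thm:class}
\leavevmode
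\begin{enumerate}[(i)]
\item Let $H$ be integrable. For every real $f\in C^\infty(\R)$ there is a unique $Q^f\in\EE$ with $Q_1^f=f$ and $\{H,Q^f\}=0$. Moreover, $\{Q^f,Q^g\}=0$ for all $f,g$.
\item A kernel $H_2\in\E_2$ is the two-body term of an integrable Hamiltonian if and only if $r_{ij}=\tau_{ij}/k_{ij}$ solves the classical Yang--Baxter equation
\begin{equation}\label{cybe}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0.
\end{equation}
\item Two integrable Hamiltonians differ by a canonical transformation if and only if they have the same amplitude.
\end{enumerate}
\end{thm}

\begin{remark}\label{rem:amp}
The amplitudes are exactly the smooth Hermitian $\tau$ with $\tau(k_2,k_1)=P\tau(k_1,k_2)P$ and $P\tau(k,k)=\tau(k,k)$. Indeed, treat the total momentum as a parameter and put $u=k_1-k_2$, $v=l_1-l_2$ and $E(u)=\Pi+u(1-\Pi)$. Such a $\tau$ equals $E(u)\tilde\tau(u)E(u)$ with $\tilde\tau$ smooth and even, and it is the amplitude of $\frac12E(u)(\tilde\tau(u)+\tilde\tau(v))E(v)$.

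For $\h=\C$, equation \eqref{cybe} is vacuous. The integrable spinless hierarchies are therefore classified by one arbitrary real symmetric function.
\end{remark}

The proof is commutative algebra. At order $n$, the equation $\{H,Q\}=0$ asks that a known kernel lie in the ideal generated by two resonance functions. For $n=3$ this is \eqref{cybe}. For $n\ge4$ there is a third resonance function completing a regular sequence, and the Jacobi identity removes the obstruction.

\medskip
We turn to Question \ref{q2}. A contact interaction is a Hermitian operator $C$ on $\h\otimes\h$ with $PC=CP=C$. Its classical and quantum Hamiltonians are
\begin{equation}\label{contact}
H^C=(k^2,C,0,\dots),\qquad -\sum_{j=1}^N\p_j^2+2g\sum_{i<j}C_{ij}\,\delta(x_i-x_j).
\end{equation}
A bosonic wave function $\Psi$ is determined by its restriction to $x_1<\dots<x_N$. There the interaction amounts to the boundary conditions
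\begin{equation}\label{bc}
P_{j,j+1}\Psi=\Psi,\qquad \tfrac12(1+P_{j,j+1})(\p_{j+1}-\p_j)\Psi=gC_{j,j+1}\Psi\qquad\text{at }x_j=x_{j+1}.
\end{equation}
The $N$-body problem is \emph{Bethe solvable} if, for all distinct real $\lambda_1,\dots,\lambda_N$ and every $A_{\rm id}\in\h^{\otimes N}$, some function $\sum_{\sigma\in S_N}A_\sigma\exp(i\sum_j\lambda_{\sigma(j)}x_j)$ satisfies \eqref{bc}.

\begin{thm}[Contact interactions]\label{thm:contact}
The following are equivalent.
\begin{enumerate}[(a)]
\item $H^C$ is integrable.
\item $[C_{12},C_{13}+C_{23}]=0$.
\item The $N$-body problem is Bethe solvable for all $N$ and all $g\in\R$.
\item The three-body problem is Bethe solvable for some $g\ne0$.
\item $C$ is the curvature tensor of a Hermitian symmetric space.
\end{enumerate}
In this case the energies $Q^{k^m}$ are integrals of differential polynomials.
\end{thm}

By Cartan's list \cite{Hel}, every Bethe solvable gas is thus a mixture of mutually noninteracting gases of the following kinds, with $\kappa\in\R$:
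\begin{itemize}
\item rectangular, symmetric or antisymmetric matrices $\phi$, with potential $\kappa\Tr(\phi\phi^*\phi\phi^*)$;
\item vectors $\phi\in\C^m$, with potential $\kappa(2|\phi|^4-|\phi\cdot\phi|^2)$;
\item two exceptional gases, with $16$ and $27$ components.
\end{itemize}
The proof does not use this list. Bose symmetry and (b) reduce the three-body problem to a family of three-dimensional modules.

\medskip
For Question \ref{q3}, let $\h=\C$. Put $p_j=-i\p_j$, and let $\sH^{\pm1}$ denote the $L^2$-Sobolev spaces. A \emph{relative polynomial} is a polynomial $q$ in the differences of the $2n$ variables $(x,y)$. If an operator $A$ has Schwartz kernel $A(x,y)$, then $q\cdot A$ denotes the operator with kernel $qA$.

\begin{mydef}
Let $\RR_n$ be the space of translation invariant operators $A$ on $\R^n$ such that every $q\cdot A$ is bounded on $\sH^1$ and on $\sH^{-1}$. Let $\RR_n'\supset\RR_n$ be defined by boundedness from $\sH^1$ to $\sH^{-1}$ instead. The corresponding operator norms make both into Fr\'echet spaces, whose elements we call \emph{short-range}. A \emph{quantum observable} is a sequence $A=(A_n)$ of short-range operators with $A_n=A_n^*=\Pi A_n\Pi$. It is \emph{bounded} if $A_n\in\RR_n$ for all $n$.
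\end{mydef}

For example, $(p^2,\kappa\delta(x_1-x_2),0,\dots)$ is a quantum observable. Given $\hbar\ge0$, an observable acts on $N$ bosons by
\begin{equation}\label{Nbody}
A^{[N]}=\sum_{n=1}^N\hbar^{n-1}n!\sum_{|S|=n}(A_n)_S,
\end{equation}
where $(A_n)_S$ acts on the variables in $S\subset\{1,\dots,N\}$. Mean field scaling is $\hbar=1/N$.

Short-range operators have smooth Fourier kernels (Section \ref{ssec:sr}). We say that a sequence of observables $A^N$ has \emph{mean field limit} $A\in\EE$ if, for each $n$, the Fourier kernels of $A^N_n$ tend to $A_n$ in $\E_n$ and each seminorm of $A_n^N$ is $N^{o(1)}$. For bounded observables we use the seminorms of $\RR_n$. Let $\TT$ be the space of real trigonometric polynomials with rational frequencies, which is dense in $C^\infty(\R)$.

\begin{mydef}\label{def:prog}
A \emph{solvable progenitor} of $H$ consists of observables $H^N$ and bounded observables $Q^{f,N}$, $f\in\TT$, with one-body terms $p^2$ and $f(p)$, such that:
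\begin{itemize}
\item for $\hbar=1/N$ and every $M$, the operators $(H^N)^{[M]}$ and $(Q^{f,N})^{[M]}$ all commute;
\item $H^N$ has mean field limit $H$, and each $Q^{f,N}$ has a mean field limit.
\end{itemize}
\end{mydef}

\begin{thm}[Progenitors]\label{thm:prog}
Let $\h=\C$, and let $H$ be a Hamiltonian with $\tau(k,k)=\kappa$ constant. Then $H$ is integrable if and only if it has a solvable progenitor, and in that case $Q^{f,N}$ has mean field limit $Q^f$. The progenitor can be chosen so that $(H^N)^{[M]}$ is conjugate to the LL Hamiltonian $-\Delta+\frac{2\kappa}N\sum_{i<j}\delta(x_i-x_j)$ by a unitary operator preserving $\sH^1$.
\end{thm}

The hypothesis on $\tau$ holds for every Galilean invariant interaction, since $H_2$ is then unchanged by a common shift of the momenta. For example, take a Hartree equation whose even real potential has a smooth Fourier transform. Adding suitable interactions of three and more bodies makes it integrable, and then it has a solvable progenitor.

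To prove Theorem \ref{thm:prog}, we show that the LL charges are short-range uniformly down to $\hbar=0$. A bilocal flow preserves this property and changes the amplitude in a dense set of directions. Theorem \ref{thm:class} then identifies the limit.

\subsection{Organization of the paper}
Section \ref{sec:pre} contains the division lemma and the calculus of short-range operators. Sections \ref{sec:class}, \ref{sec:contact} and \ref{sec:prog} prove the three theorems in order.

\section{Preliminaries}\label{sec:pre}
\subsection{Division by resonance functions}
On $M_n$, put
\[
\Omega_f=\sum_jf(k_j)-\sum_jf(l_j),\qquad \omega_m=\Omega_{k^m},\qquad Z_n=\{\omega_2=0\}.
\]
By \eqref{bracket}, $\{f,B\}=-i\Omega_fB$ for a scalar one-body kernel $f$.

We use the following theorem of Malgrange \cite[Ch.~VI, \S1]{Mal}. An ideal of $C^\infty(\R^d)$ generated by finitely many real analytic functions is closed. A function belongs to it if and only if its Taylor series at every point belongs to the corresponding ideal of formal power series.

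\begin{lemma}\label{lem:div}
Let $n\ge2$ and $F\in C^\infty(M_n)$.
\begin{enumerate}[(a)]
\item If $F$ vanishes on $Z_n$, then $F\in(\omega_2)$.
\item If $n\ge3$, $f$ is as in Definition \ref{def:int} and $\Omega_fF\in(\omega_2)$, then $F\in(\omega_2)$.
\item If $n=3$, then $F\in(\omega_2,\omega_3)$ if and only if $F(k,\sigma k)=0$ for all $k$ and all $\sigma\in S_3$.
\item If $n\ge4$ and $\omega_4F\in(\omega_2,\omega_3)$, then $F\in(\omega_2,\omega_3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\omega_2=|k^\perp|^2-|l^\perp|^2$, where $\perp$ denotes the component orthogonal to $(1,\dots,1)$. Division is possible near any point where $\omega_2\ne0$ or $d\omega_2\neq0$. At the remaining points $k^\perp=l^\perp=0$, and $Z_n$ is a cone with vertex at the point. Each homogeneous Taylor term of $F$ therefore vanishes on $Z_n$. Divide it by $\omega_2$ as a polynomial in one coordinate of $k^\perp$. The remainder has degree at most one, and it has two distinct roots for an open set of values of the other coordinates. So it is zero, and Malgrange's theorem applies.

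(b) By (a), it suffices to show that $\Omega_f$ cannot vanish on a nonempty open subset $O$ of $Z_n$. The projection $(k,l)\mapsto k$ is open on $Z_n$, since $l$ can be translated and rescaled to follow $k$. Move $(k_1,k_2,k_3)$ along the circle on which their sum and the sum of their squares are fixed. If $\Omega_f=0$ on $O$, we obtain
\[
k_{23}f'(k_1)+k_{31}f'(k_2)+k_{12}f'(k_3)=0
\]
on an open set of $k$. Then $f'$ is affine on an interval, a contradiction.

(c), (d) By Newton's identities, the common zeros of $\omega_1,\dots,\omega_n$ in $\C^{2n}$ form the union of the subspaces $l=\sigma k$, which has codimension $n$. These homogeneous polynomials are thus a regular sequence. Their Jacobian in $k$ is a multiple of the Vandermonde determinant, so the complete intersection they define is generically reduced, hence reduced. Their ideal is therefore the intersection of the ideals of these subspaces. The ring of formal power series at a point is flat over the polynomials. Passing to it preserves finite intersections of ideals, and it preserves the injectivity of multiplication by $\omega_4$ modulo $(\omega_1,\omega_2,\omega_3)$ when $n\ge4$. Malgrange's theorem gives both claims.
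\end{proof}

We apply the lemma to matrix entries. Averaging shows that if $F\in\E_n$, then the quotients can be taken in $i\E_n$. The maps
\begin{equation}\label{openmaps}
A\mapsto i\omega_2A,\qquad (A,B)\mapsto i(\omega_2A-\omega_3B)
\end{equation}
into $\E_n$ have closed range, so they are open onto their ranges. The first is injective.

\subsection{Short-range operators}\label{ssec:sr}
Fix $\chi\in C_c^\infty(\R)$ with $\int\chi=1$. The Fourier kernel of $A\in\RR_n'$ is
\[
A(k,l)=\iint A(x,y)\,\chi(x_1)e^{-ik\cdot x+il\cdot y}\,dx\,dy,\qquad (k,l)\in M_n.
\]
Divide the test function by a high power $q$ of one plus the sum of the squared differences, and pair it with $q\cdot A$. The quotient and any given number of its derivatives in $(k,l)$ then lie in the projective tensor product of two copies of $\sH^1$. Hence the kernel map $\RR_n'\to C^\infty(M_n)$ is continuous. Conversely, every kernel in $C_c^\infty(M_n)$ defines an element of $\RR_n$, because multiplication by $q$ differentiates the Fourier kernel along $M_n$.

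A \emph{diagram} is a product $D=A^1_{S_1}\cdots A^m_{S_m}$, where the sets $S_i$ cover $\{1,\dots,n\}$ and the $A^i$ belong to $\RR$, except that one may belong to $\RR'$. Its factors are its \emph{vertices}. Two vertices are joined if their sets meet. The incoming and outgoing variables of the vertices are the \emph{positions} of $D$. We write $w\cdot D$ for the result of inserting a function $w$ of the positions into the kernel integral. For a polynomial or an exponential of a linear form, this means inserting multiplication operators between the factors. The same is true of any function of positions that occur between the same two factors.

Fix a smooth real function $\eta$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$.

\begin{lemma}\label{lem:diag}
\leavevmode
\begin{enumerate}[(a)]
\item If $D$ is connected, then $D$ is short-range, and so is $\eta(v-u)\cdot D$ for positions $u,v$ between the same two factors. Their seminorms with $\deg q\le m$ are bounded by products of the seminorms of the vertices with $\deg q\le m$.
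\item Suppose that $D$ has two components, with positions $u,u'$ in the first and $v,v'$ in the second. Then $(\eta(v-u)-\eta(v'-u'))\cdot D$ is short-range and depends continuously on the vertices.
\end{enumerate}
In both cases the result lies in $\RR_n$ if all the vertices are in $\RR$.
\end{lemma}
\begin{proof}
The bounds defining $\RR$ and $\RR'$ persist under tensoring with the identity, and $\eta(v-u)$ is a bounded multiplier on $\sH^{\pm1}$. Call a difference of two variables of one vertex \emph{internal}. Within a component, any difference of positions is a sum of internal ones. A polynomial in internal differences merely replaces the vertices $A^i$ by operators $q_i\cdot A^i$. This proves (a).

In (b), factors from different components commute, so both terms are defined. Put $\ell=v-u$, $\ell'=v'-u'$ and $\ell_s=s\ell+(1-s)\ell'$. Then
\[
\eta(\ell)-\eta(\ell')=(\ell-\ell')\int_0^1\eta'(\ell_s)\,ds,
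\]
where $\eta'(\ell_s)$ is inserted by Fourier inversion. To justify this identity for operators, apply Fourier inversion to $\eta-\eta(\cdot-T)$ and let $T\to\infty$. Now $\ell-\ell'$ is a sum of internal differences. Every difference of positions is a combination of internal differences and $\ell_s$. After multiplication by $q$, we thus obtain a sum of terms $q'\zeta(\ell_s)\cdot D$, with $q'$ a polynomial in internal differences and $\zeta(t)=t^j\eta'(t)\in C_c^\infty$. Finally, $e^{i\xi\ell_s}$ inserts at most four multipliers, each of norm $O(1+|\xi|)$ on $\sH^{\pm1}$, while $\hat\zeta$ decays rapidly.
\end{proof}

If one of $A,B$ is bounded, Wick's formula gives $-i[A^{[N]},B^{[N]}]=\{A,B\}_\hbar^{[N]}$, where
\begin{equation}\label{wick}
\{A_a,B_b\}_\hbar=-i\sum_{r\ge1}\hbar^{r-1}r!\binom ar\binom br\,\Pi(A_a\circ_rB_b-B_b\circ_rA_a)\Pi
\end{equation}
and $A_a\circ_rB_b=(A_a\otimes1_{b-r})(1_{a-r}\otimes B_b)$. These diagrams are connected, so $\{A,B\}_\hbar$ is an observable. The term $r=1$ has Fourier kernel \eqref{bracket}. The system \eqref{Nbody} is triangular. Hence, for $\hbar>0$, the components of $\{A,B\}_\hbar$ of order at most $n$ vanish if and only if $A^{[N]}$ and $B^{[N]}$ commute for all $N\le n$.

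\section{The classification: amplitudes and $r$-matrices}\label{sec:class}
We write $A=O(n)$ if $A_m=0$ for all $m<n$. If $A_1=f$ and $B_1=g$ are scalar, then for $n\ge2$,
\begin{equation}\label{lead}
\{A,B\}_n=-i(\Omega_fB_n-\Omega_gA_n)+\sum_{\substack{a+b=n+1\\ a,b\ge2}}\{A_a,B_b\}.
\end{equation}
Since $\omega_2$ is not a zero divisor for $n\geq2$, inspection of the lowest component shows that, for every Hamiltonian $H$,
\begin{equation}\label{U}
A_1=0\ \text{ and }\ \{H,A\}=O(n)\quad\Longrightarrow\quad A=O(n).
\end{equation}

\subsection{One energy gives all}
\begin{lemma}\label{lem:one}
Let $2\le N\le\infty$. Suppose that $\{H,Q\}=O(N)$, with $Q_1=f$ as in Definition \ref{def:int}. For every real $g\in C^\infty(\R)$ there is $B\in\EE$ with $B_1=g$ and $\{H,B\}=O(N)$. It is unique modulo $O(N)$, and the bracket of any two such elements is $O(N)$.
\end{lemma}
\begin{proof}
Uniqueness is \eqref{U}. The last claim follows from \eqref{U} and the Jacobi identity.

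For existence, suppose that $\{H,B\}=O(n)$ with $2\le n<N$. By \eqref{lead}, we can remove $\{H,B\}_n$ by changing $B_n$ as soon as $\{H,B\}_n\in(\omega_2)$. For $n=2$ this holds by Lemma \ref{lem:div}(a), because $l$ is a permutation of $k$ on $Z_2$. For $n\ge3$ we use
\[
\{H,\{Q,B\}\}=\{\{H,Q\},B\}+\{Q,\{H,B\}\}.
\]
Together with \eqref{U}, it gives $\{Q,B\}=O(n)$. At order $n$ it reads $\omega_2\{Q,B\}_n=\Omega_f\{H,B\}_n$. Now apply Lemma \ref{lem:div}(b).
\end{proof}

The case $N=\infty$ is Theorem \ref{thm:class}(i). In particular, we may always take $Q_1=k^3$.

\subsection{The three-body obstruction}
On $M_2$ we have $\omega_3=\frac32(k_1+k_2)\omega_2$. Hence $\{H,Q\}_2=0$ means that $Q_2=\frac32(k_1+k_2)H_2$. In $H_2\circ H_2$, the total momenta at the two vertices are $k_1+k_2$ and $l_2+l_3$. Therefore
\begin{equation}\label{three}
\{H_2,Q_2\}=-6i\,\Sym\big[(k_3-l_1)\,H_2\circ H_2\big].
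\end{equation}
Set $l=k$. The symmetrization is an average of nine terms, indexed by the particle $i$ in the third outgoing slot and the particle $j$ in the first incoming slot. The terms with $i=j$ vanish. If $i\ne j$ and $c$ is the third index, the shared momentum is $k_c$ and the term is $k_{ij}\tau_{jc}\tau_{ic}$. Thus
\begin{equation}\label{obstruction}
\begin{split}
\{H_2,Q_2\}(k,k)&=\frac{2i}3\sum_{i<j}k_{ij}[\tau_{ic},\tau_{jc}]\\
&=\frac{2i}3k_{12}k_{13}k_{23}\big([r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]\big).
\end{split}
\end{equation}

\subsection{Proof of Theorem \ref{thm:class}}
(ii) By \eqref{lead}, \eqref{obstruction}, Bose symmetry and Lemma \ref{lem:div}(c), the equation $\{H,Q\}_3=0$ can be solved for $(H_3,Q_3)$ if and only if \eqref{cybe} holds. This proves necessity.

Next, suppose that $\{H,Q\}=O(n)$ with $n\ge4$. Lemma \ref{lem:one} gives $B$ with $B_1=k^4$ such that $\{H,B\}$ and $\{Q,B\}$ are $O(n)$. The Jacobi identity at order $n$ is
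\[
\omega_2\{Q,B\}_n+\omega_3\{B,H\}_n+\omega_4\{H,Q\}_n=0.
\]
By Lemma \ref{lem:div}(d), $\{H,Q\}_n\in(\omega_2,\omega_3)$. By \eqref{lead}, a change of $(H_n,Q_n)$ removes it. So every solution up to order $n-1\ge3$ extends to order $n$, and sufficiency follows.

(iii) A canonical transformation changes $H_2$ by $i\omega_2G_2$, so it preserves $\tau$. Conversely, let $H,H'$ be integrable with the same amplitude and with $H-H'=O(n)$. We claim that $H_n-H_n'\in(\omega_2)$. For $n=2$ this follows from Lemma \ref{lem:div}(a). For $n\ge3$, let $Q,Q'$ be their energies with one-body term $k^3$. Since $\{H,Q-Q'\}=\{H'-H,Q'\}$, we have $Q-Q'=O(n)$ by \eqref{U}, and
\[
\omega_2(Q_n-Q_n')=\omega_3(H_n-H_n').
\]
Lemma \ref{lem:div}(b) gives the claim. Hence $\exp(\ad G_n)H-H'=O(n+1)$ for some $G_n\in\E_n$. The infinite composition of these transformations stabilizes at each order, and it carries $H$ to $H'$. \qed

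\medskip
We will also need continuity of the construction.

\begin{lemma}\label{lem:cont}
Let $\h=\C$, and let $H$ be integrable with amplitude $\tau$.
\begin{enumerate}[(a)]
\item If real symmetric functions $\tau^j$ tend to $\tau$ in $C^\infty(\R^2)$, then there are integrable $H^j\to H$ with amplitudes $\tau^j$.
\item If $H^j\to H$ and the $H^j$ are integrable, then their energies $Q^f$ converge to those of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), put $H_2^j=H_2+\frac12[(\tau^j-\tau)(k)+(\tau^j-\tau)(l)]$. At order $n\ge3$, we must invert the second map in \eqref{openmaps} on a right-hand side that depends continuously on the lower components. It lies in the range by the proof of (ii). Since the map is open onto its range, we can choose solutions converging to $(H_n,Q_n)$. Part (b) follows in the same way from the first map in \eqref{openmaps}.
\end{proof}

\section{The contact interactions: $C$ and $R(u)$}\label{sec:contact}
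In this section we prove Theorem \ref{thm:contact}.

\subsection{The classical problem}
For $\tau=C$, the sum in \eqref{obstruction} is
\[
k_{12}[C_{12}+C_{13},C_{23}]+k_{23}[C_{12},C_{13}+C_{23}].
\]
The two commutators agree up to sign and a permutation of the factors. So \eqref{cybe} is equivalent to (b), and (a) implies (b).

Assume (b). We show that $Q=(k^3,\frac32(k_1+k_2)C,0,\dots)$ commutes with $H^C$. Only \eqref{three} has to be checked. For $\{a,b,c\}=\{1,2,3\}$, put $D_c=C_{ab}C_{bc}\Pi$. This is symmetric in $a,b$, because $C_{ab}P_{ab}=C_{ab}$ and $P_{ab}\Pi=\Pi$. Multiplying (b) on the right by $\Pi$ gives $2D_3=D_1+D_2$, and likewise after permuting the indices. Hence all three $D_c$ equal their average $D=\Pi C_{12}C_{23}\Pi$, which is Hermitian. It follows that
\[
\Sym[k_3C_{12}C_{23}]=\tfrac13(k_1+k_2+k_3)D.
\]
Taking adjoints and exchanging the labels $1$ and $3$ gives $\Sym[l_1C_{12}C_{23}]=\frac13(l_1+l_2+l_3)D$. So \eqref{three} vanishes on $M_3$, which proves (a).

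By \eqref{lead} and induction, $Q^{k^m}_n$ is smooth and homogeneous of degree $m-2n+2$. It is therefore a polynomial, and it vanishes when this degree is negative. This proves the last assertion of the theorem.

Hermitian operators on the symmetric square of $\h$ are the same as algebraic K\"ahler curvature tensors on $\h$. The complex span of the curvature endomorphisms of $C$ consists of the operators $X=\Tr_2(C(1\otimes Y))$, $Y\in\operatorname{End}\h$. Condition (b) says that $[C,X\otimes1+1\otimes X]=0$ for all of them. By Cartan's theorem \cite{Hel,Sim}, an algebraic curvature tensor is that of a symmetric space if and only if it is annihilated by its own curvature endomorphisms. Here these endomorphisms are complex linear, so the space is Hermitian. Thus (b) is equivalent to (e).

\subsection{The quantum problem}
Inserting the Bethe ansatz into \eqref{bc} gives
\[
A_{\sigma s_j}=P_{j,j+1}R_{j,j+1}(\lambda_{\sigma(j)}-\lambda_{\sigma(j+1)})A_\sigma,\qquad R(u)=\frac{u-igC}{u+igC},
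\]
where $s_j$ is the transposition $(j,j+1)$. Note that $R(u)R(-u)=1$ and $PR=RP$. As in Yang's argument \cite{Yang}, the presentation of $S_N$ shows that Bethe solvability for any $N\ge3$ is equivalent to
\begin{equation}\label{qybe}
R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u).
\end{equation}
Replace $(u,v)$ by $(tu,tv)$ and let $t\to\infty$. The terms of order $t^{-2}$ give \eqref{cybe} for $r=gC/u$. Hence (c) implies (d), and (d) implies (b).

It remains to derive \eqref{qybe} from (b), and we may take $g=1$. Let $E$ be the two-dimensional irreducible representation of $S_3$, and let $e\in E$ be a unit vector fixed by $P_{12}$. For $a,b\in\R$, let $\mathsf M_{a,b}$ be the sum $\C\oplus E$ of the trivial representation and $E$. Let $C_{12}$ act on it by
\[
\begin{pmatrix}a&b\\ b&2a\end{pmatrix}\quad\text{on }\C\oplus\C e,
\]
and by zero on the orthogonal complement. The operators $C_{13},C_{23}$ are defined by conjugation.

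\begin{lemma}\label{lem:mod}
If (b) holds, then $\h^{\otimes3}$ is a direct sum of modules $\mathsf M_{a,b}$, submodules of modules $\mathsf M_{a,0}$, and sign representations on which $C_{12}=0$.
\end{lemma}
\begin{proof}
By (b), the Hermitian operator $Z=C_{12}+C_{13}+C_{23}$ commutes with $C_{12}$ and with $S_3$. So we may work in an eigenspace $Z=3a$. Decompose it as $W_0\oplus(W_1\otimes E)\oplus W_{\rm sgn}$ under $S_3$. Since $C=PC=CP$, the operator $C_{12}$ is supported on $W_0\oplus(W_1\otimes e)$, where it has a block form $\left(\begin{smallmatrix}\alpha&\beta\\ \beta^*&\delta\end{smallmatrix}\right)$. Now $Z$ is three times the average of $C_{12}$ over $S_3$. By Schur's lemma, $Z=3\alpha$ on $W_0$ and $Z=\frac32\delta\otimes1$ on $W_1\otimes E$. Hence $\alpha=a$ and $\delta=2a$. The singular value decomposition of $\beta$ finishes the proof.
\end{proof}

It therefore suffices to prove \eqref{qybe} on every $\mathsf M_{a,b}$. After clearing denominators, this is a homogeneous polynomial identity in $(a,b,u,v)$. So it is enough to verify it for $(a,b)$ on infinitely many lines through the origin.

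Take $\h=\C^m$ with $m\geq3$. Put $\xi=\sum_ie_i\otimes e_i$, $J=|\xi\rangle\langle\xi|$ and $C=\frac12(1+P-J)$. On symmetric tensors, $C$ has the eigenvalues $1$ and $1-m/2$. Comparing eigenvalues on the three $O(m)$-components gives
\[
R(iw)=\frac w{w+1}\Big(1-\frac Pw+\frac J{w+1-m/2}\Big).
\]
This is a scalar multiple of the Zamolodchikovs' solution of \eqref{qybe} \cite{ZZ}. In particular, (b) holds and Lemma \ref{lem:mod} applies. The vector $J_{12}e_1^{\otimes3}=\xi\otimes e_1$ is not symmetric, so $C_{12}$ does not preserve the symmetric tensors. Hence some summand $\mathsf M_{a,b}$ has $b\ne0$. The two eigenvalues of its $2\times2$ matrix are distinct, so they are $1$ and $1-m/2$. As $m$ varies, we obtain infinitely many lines. Thus (b) implies (c), and Theorem \ref{thm:contact} is proved. \qed

\section{The progenitors: dressing the Lieb--Liniger gas}\label{sec:prog}
Let $\h=\C$. A \emph{commuting family} consists of an observable $H$ and bounded observables $Q^f$, linear in $f\in\TT$, with one-body terms $p^2$ and $f(p)$. We require that they depend continuously on $\hbar\in[0,1]$ and that all their brackets $\{\cdot,\cdot\}_\hbar$ vanish. At $\hbar=0$, the Fourier kernels of such a family are an integrable Hamiltonian and its energies, since $\cos k$ is allowed in Definition \ref{def:int}.

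\subsection{Step 1: The undressed charges}
\begin{prop}\label{prop:LL}
The observable $(p^2,\kappa\delta(x_1-x_2),0,\dots)$ belongs to a commuting family.
\end{prop}
\begin{proof}
We use the Dunkl operators of the $\delta$-gas; see \cite{EOS} and the references there. We work on all of $L^2(\R^N)$ and allow $c\in\C$. Let $s_{jk}$ exchange $x_j$ and $x_k$, and put
\[
v_{jk}=-v_{kj}=ic\,\mathbf 1_{\{x_j>x_k\}}s_{jk}\quad(j<k),\qquad V_j=\sum_{k\ne j}v_{jk},\qquad d_j=p_j+V_j.
\]
For $j<k<l$ we have
\[
v_{jk}^2=0,\qquad v_{jk}v_{jl}+v_{jl}v_{kl}=v_{kl}v_{jk},\qquad v_{jl}v_{jk}+v_{kl}v_{jl}=v_{jk}v_{kl}.
\]
The second identity splits the region where $x_l$ is the smallest of the three variables into two chambers. The third does the same for the region where $x_j$ is the largest. It follows that $[V_j,V_k]=0$ and $\sum_jV_j^2=0$. Since $p_j-p_k$ anticommutes with $s_{jk}$, we also get
\begin{equation}\label{sumsq}
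\sum_jd_j^2=-\Delta+2c\sum_{j<k}\delta(x_j-x_k)\quad\text{as maps }\sH^1\to\sH^{-1}.
\end{equation}

\emph{The groups $e^{itd_j}$ commute.} For $t\in\R^N$, the operator $v_{jk}(t)=e^{-it\cdot p}v_{jk}e^{it\cdot p}$ is strongly continuous and depends only on $t_j-t_k$. The one-form
\[
\alpha=i\sum_{j<k}v_{jk}(t)\,d(t_j-t_k)=i\sum_je^{-it\cdot p}V_je^{it\cdot p}\,dt_j
\]
is thus closed, and $\alpha\wedge\alpha=0$. Put $\Phi_0=1$. We can solve $d\Phi_{m+1}=\alpha\Phi_m$, $\Phi_{m+1}(0)=0$ recursively, because each $\alpha\Phi_m$ is closed in the sense of distributions. The sum $\Phi=\sum\Phi_m$ solves $d\Phi=\alpha\Phi$. By uniqueness,
\[
\Phi(t+t')=e^{-it'\cdot p}\Phi(t)e^{it'\cdot p}\Phi(t').
\]
So $L(t)=e^{it\cdot p}\Phi(t)$ is a strongly continuous representation of $\R^N$. On the $j$th axis it is the Dyson series of $e^{it_jd_j}$. Consequently $L(t)$ commutes with every $d_k$, and $L(t)^*$ commutes with every $d_k^*$. Hence $L(t)$ is bounded on $\sH^{\pm1}$, is entire in $c$ on these spaces, and commutes with \eqref{sumsq}.

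\emph{Symmetry.} For $t\in\R$, put $T^N(t)=\sum_je^{itd_j}$. The transposition $s=s_{j,j+1}$ satisfies
\[
sd_j=d_{j+1}s+ic,\qquad sd_{j+1}=d_js-ic,
\]
and it commutes with the other $d_k$. By Duhamel's formula,
\[
se^{itd_j}-e^{itd_{j+1}}s=-c\int_0^te^{i(t-u)d_{j+1}}e^{iud_j}\,du.
\]
Exchanging $d_j$ and $d_{j+1}$ gives the same integral with the opposite sign. So $T^N(t)$ commutes with $S_N$. For real $c$, reversing the order of the variables conjugates $d_j$ to $d_{N+1-j}^*$. Hence $T^N(t)^*=T^N(-t)$.

\emph{Short range.} A term in the Dyson series of $e^{itd_j}$ is a product of translations in $x_j$ and operators $v_{jk}$. Grouping the terms by the set $S$ of indices involved gives
\[
T^N(t)=\sum_{S\ne\emptyset}(K_{|S|})_S,\qquad K_n=K_n(t,c)=O(c^{n-1}).
\]
By M\"obius inversion, $K_n=\sum_{S\neq\emptyset}(-1)^{n-|S|}(T^{|S|}(t))_S$. So $K_n$ commutes with $S_n$, is entire in $c$ on $\sH^{\pm1}$, and satisfies $K_n(t,c)^*=K_n(-t,c)$ for real $c$.

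Evaluate $K_n\psi$ at a point $x_1<\dots<x_n$ with $x_{m+1}-x_m>|t|$. Read a Dyson term from left to right. The point of evaluation undergoes transpositions, and translations of total length $|t|$. The term contains some $v_{jk}$ joining $\{1,\dots,m\}$ to its complement. When the first of these is reached, the first $m$ coordinates are still smaller than the others, so its indicator function vanishes. Hence $K_n\psi(x)=0$. By symmetry, the Schwartz kernel of $K_n$ is supported where all $2n$ variables lie in an interval of length $(n+1)|t|$. On this support, any relative polynomial agrees with a $C_c^\infty$ function of the differences. Fourier inversion shows that $K_n\in\RR_n$, and that it is entire in $c$ with values in $\RR_n$.

Finally, for $f(k)=e^{itk}$ define
\[
Q_n^f=\frac{\hbar^{1-n}}{n!}\,\Pi K_n(t,\hbar\kappa),
\]
which is entire in $\hbar$, and extend by linearity. Then $(Q^f)^{[N]}=T^N(t)$ on bosons. For real $f$ we obtain bounded observables. Their brackets with each other and with the Hamiltonian vanish for $\hbar>0$, and hence also at $\hbar=0$.
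\end{proof}

\subsection{Step 2: The dressing flows}
For observables $F,G$, at least one of them bounded, define the \emph{bilocal} sequence $[F|G]$ by
\[
[F|G]_n=\frac12\sum_{a+b=n}\Pi\big(\eta(x_{a+1}-x_1)(F_a\otimes G_b)+(F_a\otimes G_b)\eta(x_{a+1}-x_1)\big)\Pi .
\]
It is not short-range, but \eqref{Nbody} and \eqref{wick} still apply to it. Its $n$th component involves only the components of $F,G$ of order less than $n$.

\begin{lemma}\label{lem:leib}
If $F$ and $G$ are bounded, then
\[
\{[F|G],A\}_\hbar=[\{F,A\}_\hbar\,|\,G]+[F\,|\,\{G,A\}_\hbar]+S_\hbar(F,G,A).
\]
Here $S_\hbar$ is short-range, continuous in $\hbar$ and in its arguments, and bounded if $A$ is.
\end{lemma}
\begin{proof}
Expand the left side by \eqref{wick}. A term in which $A$ is contracted with both $F$ and $G$ is a connected diagram, and Lemma \ref{lem:diag}(a) applies. The terms in which $A$ is contracted only with $F$ have two components. Their coefficients are those of $\{F,A\}_\hbar$. They differ from the terms of $[\{F,A\}_\hbar|G]$ only in the positions at which $\eta$ is evaluated, so Lemma \ref{lem:diag}(b) applies. The same holds for $G$.
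\end{proof}

\begin{prop}\label{prop:flow}
Start from a commuting family, and evolve each of its members by
\begin{equation}\label{flow}
\p_sA=\{X,A\}_\hbar,\qquad 0\le s\le1,
\end{equation}
where either
\begin{enumerate}[(1)]
\item $X$ is a fixed bounded observable with $X_1=0$, or
\item $X=\sum_\nu[Q^{f_\nu}(s)\,|\,Q^{g_\nu}(s)]$ is a finite sum built from the evolving charges.
\end{enumerate}
Then \eqref{flow} has a solution, which is a commuting family for each $s$. For each $N$, its $N$-body operators are conjugate to the initial ones by one unitary operator preserving $\sH^1$.
\end{prop}
\begin{proof}
The one-body terms are constant. Suppose that all components of order less than $n$ have been constructed, that they are short-range and continuous in $(s,\hbar)$, and that all brackets vanish below order $n$. Then $X_m$ is known for $m\le n$. Let $A_{<n}$ be the truncation of $A$. By \eqref{wick}, the $n$th component of \eqref{flow} is
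\begin{equation}\label{linear}
\p_sA_n=-i[X^{[n]},A_n]+\big(\{X,A_{<n}\}_\hbar\big)_n .
\end{equation}
The source term is short-range. In case (1) this is Lemma \ref{lem:diag}(a). In case (2) it follows from Lemma \ref{lem:leib}, because the two bilocal terms there involve only components of order less than $n$ of brackets within the family, and these vanish.

The diagrams in $[X^{[n]},A_n]$ are connected, since $A_n$ acts on all the variables. By Lemma \ref{lem:diag}(a), this commutator is a bounded operator in $A_n$ on the Banach space defined by the seminorms with $\deg q\le m$, for every $m$. Hence the linear equation \eqref{linear} has a unique solution in $\RR_n$, or in $\RR_n'$ for the Hamiltonian. The solution is continuous in $(s,\hbar)$.

For $N\le n$ we now have $\p_sA^{[N]}=-i[X^{[N]},A^{[N]}]$. The operator $X^{[N]}$ is self-adjoint and bounded on $\sH^{\pm1}$. So $A^{[N]}(s)=U_NA^{[N]}(0)U_N^*$, where $\p_sU_N=-iX^{[N]}U_N$ and $U_N(0)=1$. These operators therefore still commute. The brackets vanish at order $n$ for $\hbar>0$, and by continuity at $\hbar=0$. This closes the induction.
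\end{proof}

At $\hbar=0$, the time-one map of flow (1) is the canonical transformation $\exp(\ad X)$. Flow (2) changes the amplitude, as we now compute. At $\hbar=0$ we have $\p_sH_2=-i[X_2,p_1^2+p_2^2]$. With $\eta=\eta(x_2-x_1)$,
\[
-i[\eta,p_1^2+p_2^2]=(p_2-p_1)\eta'+\eta'(p_2-p_1).
\]
The Fourier kernel of this operator is $(k_2-k_1+l_2-l_1)\widehat{\eta'}(k_2-l_2)$. It equals $2(k_2-k_1)$ at $l=k$, and it vanishes at $l=(k_2,k_1)$. After symmetrization, we find that flow (2), started from Proposition \ref{prop:LL}, ends at the amplitude
\begin{equation}\label{dressed}
\kappa+\frac{k_2-k_1}2\sum_\nu\big(f_\nu(k_1)g_\nu(k_2)-g_\nu(k_1)f_\nu(k_2)\big).
\end{equation}

\subsection{Step 3: Proof of Theorem \ref{thm:prog}}
Suppose that $H$ has a solvable progenitor. The terms with $r\ge2$ in \eqref{wick} are $O(N^{-1+o(1)})$, and the term with $r=1$ converges to \eqref{bracket}. Hence the limit of $Q^{f,N}$ commutes with $H$. Taking $f=\cos k$ shows that $H$ is integrable. By Theorem \ref{thm:class}(i), the limit of $Q^{f,N}$ is $Q^f$ for every $f\in\TT$.

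Conversely, let $H$ be integrable. The function $(\tau-\kappa)/(k_2-k_1)$ is smooth and antisymmetric. Since $\TT$ is dense in $C^\infty(\R)$, there are amplitudes $\tau^j$ of the form \eqref{dressed} converging to $\tau$. Propositions \ref{prop:LL} and \ref{prop:flow} give commuting families whose Hamiltonians $\tilde H^j$ at $\hbar=0$ are integrable with amplitudes $\tau^j$. Lemma \ref{lem:cont}(a) gives integrable $H^j\to H$ with the same amplitudes. By Theorem \ref{thm:class}(iii),
\[
H^j=\exp(\ad G^j)\tilde H^j
\]
for some $G^j\in\EE$ with $G^j_1=0$.

The right side is continuous in $G^j$. Approximate $G^j$ by an element with compactly supported kernels. This element is a bounded observable, so we may apply flow (1) with it. In this way we obtain commuting families $\mathcal F^j$ whose Hamiltonians at $\hbar=0$ converge to $H$. By Lemma \ref{lem:cont}(b), their charges at $\hbar=0$ converge to the $Q^f$.

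Each $\mathcal F^j$ is continuous on $0\le\hbar\le1$, and $\TT$ has a countable basis. So there are only countably many seminorms to control, and we enumerate them. Choose $j=j(N)\to\infty$ so slowly that the first $j$ seminorms of $\mathcal F^j$ at $\hbar=1/N$ are at most $\log N$ and those of its difference from $\mathcal F^j$ at $\hbar=0$ are at most $1/j$, for all large $N$. The families $\mathcal F^{j(N)}$ at $\hbar=1/N$ form a solvable progenitor of $H$. By Proposition \ref{prop:flow}, their $M$-body Hamiltonians are conjugate to the LL Hamiltonian with coupling $\kappa/N$. \qed

\end{document}
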